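\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ar}{\rightsquigarrow}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }

\begin{document}

\title{Counting Labelled Trees with Given\\ Indegrees and Outdegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Direct every edge of a tree on $\{1,\ldots,n\}$ towards its larger end. Du and Yin proved Cotterill's product formula for the number of trees whose indegrees form a given partition. We solve the problem in which the outdegrees are prescribed too. The theorem of Du and Yin becomes a triangular case of a determinantal formula for pairs of set partitions. We also find an explicit formula for the number of trees with any given multiset of pairs (indegree, outdegree), by showing that the generating function is inverse to the derivative of a plane area. Finally, we prove that these numbers are $\#P$-complete to compute, and we determine them asymptotically when the degrees are bounded and occur in positive proportions.

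\section{Introduction}

Let $n\geq2$, and let $T$ be a tree on $[n]=\{1,\ldots,n\}$. Each edge is directed from its smaller end, the \emph{tail}, to its larger end, the \emph{head}. The positive indegrees of $T$ form a partition $\lambda=\langle1^{m_1}2^{m_2}\cdots\rangle$ of $n-1$. In his work on secant planes, Cotterill \cite{Cot} predicted that a partition with $k$ parts comes from exactly
\begin{equation}\label{cot}
N(\lambda)=\frac{(n-1)!^2}{(n-k)!\prod_{i\geq1}i!^{m_i}m_i!}
\end{equation}
trees. Du and Yin \cite{DY} proved a stronger statement, using a map suggested by Stanley. Root $T$ at $1$, and for $i\in[2,n]=\{2,\ldots,n\}$ let $\bar i$ be the edge joining $i$ to its parent. Let $\phi(T)$ be the partition of $[2,n]$ in which $i$ and $j$ share a block when $\bar i$ and $\bar j$ have the same head. Their theorem says that each partition $\pi$ of $[2,n]$ equals $\phi(T)$ for exactly
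\begin{equation}\label{dy}
f(\pi)=\frac{(n-1)!}{(n-|\pi|)!}
\end{equation}
trees, where $|\pi|$ counts blocks. Shin and Zeng \cite{SZ} then found a bijective proof and answered the two questions raised in \cite{DY}. Wagner \cite{Wag} gave a short algebraic proof of \eqref{cot} and extended it to forests.

Less is known when outdegrees are prescribed as well. Okoth \cite{Oko} took the numbers of sources and sinks into account, and Okoth and Wagner \cite{OW} counted \emph{noncrossing} trees by indegree and outdegree sequences. Increasing trees \cite{BFS} and alternating trees \cite{Pos} are classical special families. Remmel and Williamson \cite{RW} factored the polynomial that records both degrees of each individual vertex, but this leaves the task of extracting its coefficients and summing them over all placements of the degrees. We know of no earlier analogue of \eqref{cot} or \eqref{dy} for both degrees and all labelled trees. We give one of each.

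Define $\psi(T)$ like $\phi(T)$, with tails in place of heads. Let $\Pi_S$ be the lattice of partitions of $S$, where $\pi\preceq\pi'$ means that $\pi$ refines $\pi'$. Given $\pi,\sigma\in\Pi_{[2,n]}$, call $i$ a \emph{pivot} if it is largest in its block of $\pi$ and smallest in its block of $\sigma$. Call $(\pi,\sigma)$ \emph{admissible} if every $i$ has at least one of these two properties and each block $C_1,\ldots,C_c$ of the join $\pi\vee\sigma$ contains a pivot. We will see that $C_i$ then contains exactly one pivot $e_i$. For $i\neq j$ put
\[
U_{ij}=\#\{B\in\pi: B\subseteq C_j,\ \max B>e_i\},\quad
V_{ij}=\#\{B\in\sigma: B\subseteq C_j,\ \min B<e_i\}.
\]
For any such array $M$, let $L_M$ be the $c\times c$ matrix with off-diagonal entries $-M_{ij}$ and zero row sums.

\begin{theo}\label{det}
If $(\pi,\sigma)$ is not admissible, then no tree has $\phi(T)\succeq\pi$ and $\psi(T)\succeq\sigma$. If it is admissible, then
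\[
\sum_{\substack{\phi(T)\succeq\pi\\ \psi(T)\succeq\sigma}}\
\prod_{B\in\phi(T)}\prod_{j=1}^{\alpha(B)-1}(1-js)
\prod_{B\in\psi(T)}\prod_{j=1}^{\beta(B)-1}(1-jt)
=\frac1n\det(nI-sL_U-tL_V),
\]
where $\alpha(B)$ and $\beta(B)$ count the blocks of $\pi$ and of $\sigma$, respectively, contained in $B$. In particular, the number of trees with $\phi(T)=\pi$ and $\psi(T)=\sigma$ is
\[
f(\pi,\sigma)=\frac1n\det(nI-L_U-L_V),
\]
and this number is positive.
\end{theo}

To recover \eqref{dy}, let $\sigma$ consist of singletons and take $s=1$, $t=0$. The left side is then $f(\pi)$. With the pivots in increasing order, $L_U$ is triangular with diagonal $|\pi|-1,\ldots,1,0$.

Unlike $f(\pi)$, the number $f(\pi,\sigma)$ depends on more than the block sizes, so the analogue of \eqref{cot} needs a different idea. The \emph{bidegree} of a vertex is the pair (indegree, outdegree). A pair $(a,b)$ is \emph{inner} if $a+b\geq2$. A \emph{type of order $n$} is an array $\m=(m_{ab})_{a+b\geq1}$ of nonnegative integers with
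\[
\sum m_{ab}=n,\qquad \sum a\,m_{ab}=\sum b\,m_{ab}=n-1.
\]
Let $N(\m)$ count the trees with $m_{ab}$ vertices of bidegree $(a,b)$ for all $a,b$.

\begin{theo}\label{main}
Let $\m$ be a type of order $n$, and let $(a_1,b_1),\ldots,(a_k,b_k)$ list each inner pair $(a,b)$ exactly $m_{ab}$ times. Put $a_B=\sum_{i\in B}a_i$ and $b_B=\sum_{i\in B}b_i$. Then
\[
N(\m)=\frac{1}{z(\m)}\sum_{\tau\in\Pi_{[k]}}(-1)^{k-|\tau|}\,(n-2+|\tau|)!
\prod_{B\in\tau}\frac{a_B!\,b_B!}{(a_B+b_B-|B|+1)!},
\]
where $z(\m)=\prod_{a+b\geq2}(a!\,b!)^{m_{ab}}m_{ab}!$.
\end{theo}

Theorem \ref{det} is proved in Section 2. Section 3 proves Theorem \ref{main} and also gives the number $N(\lambda,\mu)$ of trees with indegree partition $\lambda$ and outdegree partition $\mu$. One would like these sums to collapse to products, as in \eqref{cot}. Section 4 shows that this cannot happen unless every function in $\#P$ is computable in polynomial time. Section 5 gives an asymptotic formula in place of a product, and Section 6 lists some open problems.

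\section{A Determinantal Formula}

The argument here is a two-sided version of the star decomposition and the inversion in \cite[\S3]{DY}.

Let $\pa(i)$ be the parent of $i$ in $T$. For distinct $i,j\in[2,n]$, draw an \emph{arrow} $i\ar j$ if $i<j$ and $\bar i,\bar j$ have the same head, or if $i>j$ and they have the same tail. When $i<j$, the head of $\bar j$ exceeds $i$, so it is the head of $\bar i$ exactly when it equals $\pa(i)$. The other case is symmetric. Hence
\begin{equation}\label{arrow}
i\ar j\iff \pa(i)=\begin{cases}\max(j,\pa(j))&\text{if } i<j,\\ \min(j,\pa(j))&\text{if } i>j.\end{cases}
\end{equation}
So an arrow from $i$ ends at $\pa(i)$, or at a sibling of $i$ lying strictly between $i$ and $\pa(i)$. This has two consequences.
\begin{itemize}
\item[(a)] The arrows from $i$ all go to larger numbers or all go to smaller numbers.
\item[(b)] There is no cycle of arrows, since an arrow either lowers the depth, or keeps it and lowers $|i-\pa(i)|$.
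\end{itemize}

\begin{lem}\label{forest}
Let $F$ be a rooted forest on $[2,n]$ with $r$ components and with arcs directed towards the roots. There are exactly $n^{r-1}$ trees $T$ for which every arc of $F$ is an arrow.
\end{lem}

\pf Let $D_1,\ldots,D_r$ be the vertex sets of the components, and put $D_0=\{1\}$. Choose any value $\omega_l\in[n]$ for $\pa$ at the root of $D_l$. Imposing \eqref{arrow} on the arcs of $F$ extends this choice uniquely to a function $\pa:[2,n]\to[n]$. By induction from the root, $\pa(i)$ is either $\omega_l$ or a proper $F$-ancestor of $i$, for every $i\in D_l$. Thus the iterates of $i$ stay in $D_l$ until they reach $\omega_l$.

Therefore $\pa$ defines a tree rooted at $1$ if and only if sending $l$ to the index of the set containing $\omega_l$ defines a tree on $\{0,\ldots,r\}$ rooted at $0$. By the weighted Cayley formula \cite[\S5.3]{EC2}, the number of such choices is $|D_0|(|D_0|+\cdots+|D_r|)^{r-1}=n^{r-1}$.\qed

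\noindent{\it Proof of Theorem \ref{det}.} The conditions $\phi(T)\succeq\pi$ and $\psi(T)\succeq\sigma$ say that $i\ar\max B$ for each nonmaximal $i\in B\in\pi$, and $i\ar\min B$ for each nonminimal $i\in B\in\sigma$. These required arrows form a digraph $F$ whose components are the blocks of $\pi\vee\sigma$. If some $i$ emits two of them, (a) is violated. If a component has no pivot, then each of its elements emits one, and (b) is violated. This proves the first claim.

Now let $(\pi,\sigma)$ be admissible. In $F$ the pivots have outdegree $0$ and all other elements have outdegree $1$. Each component is therefore a tree, rooted at its unique pivot.

Take $T$ in the sum. For a pivot $e$, let $u_e$ count the blocks $B\in\pi$ with $e<\max B$ and $e\ar\max B$. Let $v_e$ count the blocks $B\in\sigma$ with $e>\min B$ and $e\ar\min B$. Suppose that a block of $\phi(T)$ is the union of blocks of $\pi$ with maxima $j_1<\cdots<j_\alpha$. By (a), the elements $j_1,\ldots,j_{\alpha-1}$ are pivots. Their values of $u_e$ are $\alpha-1,\ldots,1$, and if $j_\alpha$ is a pivot its value is $0$. The same reasoning applies to $\psi(T)$. Since $u_ev_e=0$ by (a), the summand for $T$ equals
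\[
\prod_{e}(1-su_e-tv_e).
\]

Expand this product. Each term adds to $F$ at most one required arrow from each pivot. The possible arrows from $e_i$ into $C_j$, $j\ne i$, have total weight $-sU_{ij}-tV_{ij}$. By (b), a term survives only if its new arrows induce a rooted forest $G$ on the index set $[c]$. In that case Lemma \ref{forest} applies to the enlarged forest. If $G$ has $r(G)$ roots, summing over $T$ gives
\[
\sum_G n^{r(G)-1}\prod_{(i,j)\in G}(-sU_{ij}-tV_{ij}).
\]
The identity now follows from the matrix-tree theorem, in the form
\[
\det(xI+L_M)=\sum_Gx^{r(G)}\prod_{(i,j)\in G}M_{ij}.
\]
Setting $s=t=1$ gives the formula for $f(\pi,\sigma)$.

For positivity, put $M_{ij}=|C_j|-U_{ij}-V_{ij}$. This is nonnegative, because $U_{ij}$ counts some elements of $C_j$ above $e_i$ and $V_{ij}$ counts some below. Let $J$ be the matrix all of whose rows are $(|C_1|,\ldots,|C_c|)$. Then $L_MJ=0$, so
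\[
nI-L_U-L_V=I+L_M+J=(I+L_M)(I+J).
\]
Since $\det(I+J)=n$, we get $f(\pi,\sigma)=\det(I+L_M)\geq1$.\qed

\begin{exam}
The running example of \cite{DY} has $\pi=24/37/569/8$ and $\sigma=2/3/4/58/6/79$. The pivots are $4$ and $7$, and $U_{12}=3$, $V_{12}=1$, $U_{21}=0$, $V_{21}=2$. Thus $f(\pi,\sigma)=9-6=3$. The three trees have $(\pa(4),\pa(7))=(5,1)$, $(6,1)$ and $(1,4)$.
\end{exam}

\section{An Area Formula}

Let $w_{ab}$ be bounded nonnegative weights with $w_{00}=0$ and $w_{10}=w_{01}=1$. Give a vertex of bidegree $(a,b)$ the weight $w_{ab}$, and give a tree the product of its vertex weights. Let $W_n$ be the total weight of the trees on $[n]$, and put
\[
E(x)=\sum_{n\geq2}W_n\frac{x^{n-1}}{(n-1)!},\qquad
H(p,q)=\sum_{a,b}w_{ab}\frac{p^aq^b}{a!\,b!}.
\]
For $h\geq0$ define
\begin{equation}\label{defX}
A(h)=\text{area of }\{(p,q):p,q\geq0,\ H(p,q)\leq h\},\qquad X(h)=A'(h).
\end{equation}
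If $r=r(h,\theta)\geq0$ solves $H(r\theta,r(1-\theta))=h$, then
\begin{equation}\label{polar}
A(h)=\int_0^1\tfrac12\,r(h,\theta)^2\,d\theta .
\end{equation}
So $X$ is real analytic on $[0,\infty)$ and positive for $h>0$.

\begin{theo}\label{area}
For small $x\geq0$ we have $X(E(x))=x$.
\end{theo}

The differential equations in the proof extend the one for increasing trees in \cite{BFS}. They are Hamilton's equations, whose tree expansions are familiar in numerical analysis; see for instance \cite{BC}.

\medskip
\pf Consider trees on $[i+j+1]$ in which the vertex $i+1$ is marked. Weight such a tree by $y^iz^j/(i!\,j!)$ times the weights of its unmarked vertices. Let $P(y,z)$ and $Q(y,z)$ enumerate those in which the marked vertex has bidegree $(1,0)$ and $(0,1)$, respectively. Splitting a tree into branches at the marked vertex distributes the smaller labels and the larger labels independently. So $P^aQ^b/(a!\,b!)$ enumerates the trees in which the marked vertex has bidegree $(a,b)$. Restoring the weight of that vertex gives
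\begin{equation}\label{energy}
H(P,Q)=\sum_{i+j\geq1}W_{i+j+1}\frac{y^iz^j}{i!\,j!}=E(y+z).
\end{equation}

Write $P=\sum P_{ij}\,y^iz^j/(i!\,j!)$. Deleting the marked leaf shows that $P_{ij}$ counts trees on $[i+j]$ with a chosen vertex $v\leq i$, where $v$ has weight $w_{a,b+1}$ in place of $w_{ab}$. Hence $P_{i+1,j}-P_{i,j+1}$ counts such trees on $[i+j+1]$ with $v=i+1$. The same argument applies to $Q$, with $v>i$ and weight $w_{a+1,b}$. Denoting partial derivatives by subscripts, we obtain
\begin{equation}\label{pde}
P_y-P_z=H_q(P,Q),\qquad Q_z-Q_y=H_p(P,Q).
\end{equation}
By \eqref{pde} and \eqref{energy}, the Jacobian of the map $(y,z)\mapsto(P,Q)$ is
\[
P_yQ_z-P_zQ_y=H_qQ_z+H_pP_z=E'(y+z).
\]

There are $n^{n-2}$ trees and the weights are bounded, so $E$ converges near $0$. So do $P$ and $Q$, which are dominated coefficientwise by $E(y+z)$. Moreover $P=y(1+\cdots)$ and $Q=z(1+\cdots)$. Our map is thus a diffeomorphism near the origin that preserves the sign of each coordinate. The region in \eqref{defX} lies in the triangle $p+q\leq h$. By \eqref{energy}, for small $x$ and $h=E(x)$ it is the image of $\{y,z\geq0,\ y+z\leq x\}$. Therefore
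\[
A(E(x))=\int_0^xuE'(u)\,du,
\]
and differentiating proves the theorem.\qed

\noindent{\it Proof of Theorem \ref{main}.} We use the following form of Lagrange inversion \cite{Ges}. If $r+K(r)=h$ and $K(r)=O(r^2)$, then for any power series $\Phi$,
\begin{equation}\label{lag}
\frac{d}{dh}\Phi(r(h))=\sum_{j\geq0}\frac{(-1)^j}{j!}\frac{d^j}{dh^j}\bigl(\Phi'(h)K(h)^j\bigr).
\end{equation}
Apply this in \eqref{polar}, with $\Phi(r)=r^2/2$ and $K(r)=H(r\theta,r(1-\theta))-r$. A monomial $p^aq^b$ of $(H-p-q)^j$ gives
\[
\frac{d^j}{dh^j}\,h^{a+b+1}\int_0^1\theta^a(1-\theta)^b\,d\theta
=\frac{a!\,b!\,h^{a+b-j+1}}{(a+b-j+1)!}.
\]
Regard $Y=X(h)/h$ as a series in the variables $v_{ab}=w_{ab}/(a!\,b!)$, for $(a,b)$ inner. For $B\subseteq[k]$ put $\partial_B=\prod_{i\in B}\partial/\partial v_{a_ib_i}$. We have shown that, at $v=0$,
\[
Y=1,\qquad
\partial_BY=(-1)^{|B|}\frac{a_B!\,b_B!\,h^{a_B+b_B-|B|}}{(a_B+b_B-|B|+1)!}.
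\]

By Theorem \ref{area} and ordinary Lagrange inversion, $W_n=(n-2)!\,[h^{n-2}]\,Y^{1-n}$. This holds for all nonnegative weights, so it is an identity of polynomials. The inner entries of a type determine $m_{10}$ and $m_{01}$, so $\partial_{[k]}W_n=z(\m)N(\m)$ at $v=0$. The chain rule gives, at $v=0$,
\begin{equation}\label{chain}
(n-2)!\,\partial_{[k]}Y^{1-n}=\sum_{\tau\in\Pi_{[k]}}(-1)^{|\tau|}(n-2+|\tau|)!\prod_{B\in\tau}\partial_BY.
\end{equation}
Every term has degree $\sum_i(a_i+b_i-1)=n-2$ in $h$, and the theorem follows.\qed

\begin{exam}
For $n=5$ and inner pairs $(2,0),(2,0),(0,2)$, Theorem \ref{main} gives $(720-640+48)/16=8$. These trees are the $16$ up-down permutations of $[5]$, read as paths up to reversal.
\end{exam}

\begin{exam}
Weights that depend only on the indegree give $H=F(p)e^q-1$. Then $X(h)=p/F(p)$, where $F(p)=1+h$, and so $W_n=\frac{(n-1)!}{n}[p^{n-1}]F(p)^n$. This is \eqref{cot}. For alternating trees, $H=e^p+e^q-2$ and $X(h)=2\log(1+h)/(2+h)$, which is Postnikov's functional equation \cite{Pos}.
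\end{exam}

Now let $\lambda,\mu\vdash n-1$. Form a list $(a_1,b_1),\ldots,(a_k,b_k)$ with an entry $(a,0)$ for each part $a\geq2$ of $\lambda$ and an entry $(0,b)$ for each part $b\geq2$ of $\mu$. Define $a_B$ and $b_B$ as before, and put
\[
a'_B=\sum_{i\in B}\max(a_i-1,0),\qquad b'_B=\sum_{i\in B}\max(b_i-1,0).
\]
Let $z(\lambda)=\prod_{i\geq2}i!^{m_i}m_i!$, and let $S(i,j)$ be the Stirling numbers of the second kind.

\begin{coro}\label{two}
The number $N(\lambda,\mu)$ equals
\[
\sum_{\tau\in\Pi_{[k]}}\frac{(-1)^{k-|\tau|}(n-2+|\tau|)!}{z(\lambda)z(\mu)}\,
[u^{n-2}]\,e^u\prod_{B\in\tau}\Bigl(a_B!\,b_B!\sum_{i,j\geq0}\frac{S(i,a'_B)S(j,b'_B)}{(i+j+1)!}u^{i+j}\Bigr).
\]
\end{coro}

\pf Take $1+H=F(p)G(q)$, where $F=1+p+\sum_{a\geq2}f_ap^a$ and $G=1+q+\sum_{b\geq2}g_bq^b$ are polynomials with nonnegative coefficients. Define $p(v)$ and $q(v)$ by $F(p(v))=G(q(v))=e^v$. A change of variables in \eqref{defX} gives
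\[
e^uX(e^u-1)=\int_0^up'(v)\,q'(u-v)\,dv.
\]
Put $Y=X(e^u-1)/u$, and let $\partial_B$ differentiate with respect to the variables $f_a,g_b$ indexed by $B$. Expand $p'$ and $q'$ by \eqref{lag}, with $\Phi(r)=r$ and $h=e^v-1$. At $f=g=0$ we get $Y=1$ and
\[
\partial_BY=(-1)^{|B|}\frac{a_B!\,b_B!}{u}\int_0^u\frac{(e^v-1)^{a'_B}}{a'_B!}\,\frac{(e^{u-v}-1)^{b'_B}}{b'_B!}\,dv.
\]
Since $(e^v-1)^j/j!=\sum_iS(i,j)v^i/i!$, this is $(-1)^{|B|}$ times the factor for $B$ in the statement. Lagrange inversion now gives $W_n=(n-2)!\,[u^{n-2}]\,e^uY^{1-n}$, and \eqref{chain} finishes the proof.\qed

\section{An Obstacle to a Product Formula}

Formula \eqref{cot} can be evaluated in time polynomial in $n$. We use Theorem \ref{main} to show that this is not to be expected for $N(\m)$ or $N(\lambda,\mu)$. Our starting point is Valiant's theorem \cite{Val} that counting perfect matchings in bipartite graphs is $\#P$-complete. The device of recovering a count from its residues modulo many small primes comes from \cite{Val} and \cite{BW}.

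\begin{theo}\label{hard}
With the input written in unary, both $N(\m)$ and $N(\lambda,\mu)$ are $\#P$-complete under polynomial-time Turing reductions. This remains true when all outdegrees are at most $1$.
\end{theo}

\pf Both functions clearly lie in $\#P$. Let $\lambda=(\lambda_1,\ldots,\lambda_k)\vdash n-1$. Let $\m$ be the type of order $n+1$ with inner pairs $(\lambda_i,1)$, so that $m_{10}=1$ and $m_{01}=n-k$. Adding the edge from $n$ to $n+1$ is a bijection showing that $N(\lambda,\langle1^{n-1}\rangle)=N(\m)$. By Theorem \ref{main}, either number determines the integer
\begin{equation}\label{R}
R(\lambda)=\sum_{\tau\in\Pi_{[k]}}(-1)^{k-|\tau|}(n-1+|\tau|)!\prod_{B\in\tau}\frac{|B|!}{\lambda_B+1},
\qquad \lambda_B=\sum_{i\in B}\lambda_i.
\end{equation}

Let $G$ be a bipartite graph with $m$ edges and no isolated vertex, with each side indexed by $[r]$. Make $3m$ distinguishable items, each carrying a vector:
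\begin{itemize}
\item an edge from left vertex $i$ to right vertex $j$ gives one item $(-i,-j,0)$;
\item a left vertex $i$ gives one item $(i,0,1)$ and $\deg i-1$ items $(i,0,0)$;
\item a right vertex $j$ gives one item $(0,j,-1)$ and $\deg j-1$ items $(0,j,0)$.
\end{itemize}
These vectors add up to zero. Three items have sum zero exactly when they come from an edge and its two ends, and the two vertex items have third coordinates both zero or both nonzero. In a partition of the items into such triples, the edges in triples of the latter kind form a perfect matching. So the number $Z$ of these partitions is $\prod_v(\deg v-1)!$ times the number of perfect matchings. It suffices to compute $Z$.

Put $M=3r+1$, and replace each vector $(x,y,z)$ by $x+My+M^2z$. This gives integers $c_1,\ldots,c_{3m}$ with sum zero, with $|c_i|\leq2M^2$, and with the same zero-sum triples. Take a prime $\ell>25M^2$ with $\ell\equiv1\pmod3$, and set $\lambda_i=c_i+(\ell-1)/3$. Then $\ell>3m$ and $n-1=m(\ell-1)$. Each $\lambda_i$ lies strictly between $(\ell-1)/4$ and $(\ell-1)/2$. Hence $\lambda_B=\ell-1$ if and only if $B$ is a zero-sum triple.

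Consider a term of \eqref{R}, and let $j$ count its blocks with $\ell\mid\lambda_B+1$. Each such block has $\ell\leq\lambda_B+1<\ell^2$. So the product over $B$ has $\ell$-adic valuation $-j$, and $j\leq m$, with equality exactly for the $Z$ partitions above.

\noindent{\it Case 1:} $|\tau|\geq m$. The factorial $(m\ell-m+|\tau|)!$ has valuation $m$. The term therefore has positive valuation unless $j=m$.

\noindent{\it Case 2:} $|\tau|<m$. The factorial has valuation $m-1$. If $j=m-1$, then all blocks have $\lambda_B\equiv-1$, and adding gives $-m\equiv1-m\pmod\ell$. This is impossible, so the term has positive valuation.

Consequently
\[
R(\lambda)\equiv 6^m\,\frac{(m\ell)!}{\ell^m}\,Z\pmod\ell,
\]
and the coefficient of $Z$ is prime to $\ell$. Since $Z\leq(3m)^{3m}$, its residues modulo the first $3m$ eligible primes determine it. These primes have size polynomial in $r$, by the prime number theorem for the progression $1\bmod3$.\qed

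\section{An Asymptotic Formula}

Fix a set $\Omega$ of $\kappa\geq1$ inner pairs, and let $\bar\Omega=\Omega\cup\{(1,0),(0,1)\}$. The inner weights now form a vector $w\in\R_{>0}^\Omega$ and vanish outside $\Omega$. We write $X(h;w)$ for the function in \eqref{defX}, and $w^{\m}=\prod_{c\in\Omega}w_c^{m_c}$. Operations on weight vectors are coordinatewise.

\begin{theo}\label{asym}
Fix $\varepsilon>0$. Let $\m$ be a type of large order $n$ with $m_c\geq\varepsilon n$ for $c\in\bar\Omega$ and $m_c=0$ otherwise. Then $w^{\m}X(1;w)^{n-2}$ attains its maximum at a unique point $w$. At that point the Hessian $\Sigma$ of $-\log X(1;w)$ with respect to $\log w$ is positive definite, and
\[
N(\m)\sim\frac{(n-2)!}{w^{\m}\,X(1;w)^{n-1}\sqrt{(2\pi n)^\kappa\det\Sigma}}
\]
as $n\to\infty$, uniformly in $\m$.
\end{theo}

Define $\nu\in\mathbb{Z}^\Omega$ by $\nu_{ab}=a+b-1$. Dilating the plane shows that
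\begin{equation}\label{scale}
X(h;s^\nu w)=s^{-1}X(sh;w)\qquad(s>0).
\end{equation}
In this section $\mu$ denotes a vector of frequencies. Let $\mathcal U$ be the set of $\mu\in\R_{>0}^\Omega$ with $\mu\cdot\nu=1$ for which
\[
\mu_{10}:=\sum_\Omega(b-1)\mu_{ab}\quad\text{and}\quad\mu_{01}:=\sum_\Omega(a-1)\mu_{ab}
\]
are positive. The sums of $\mu_{ab}$, $a\mu_{ab}$ and $b\mu_{ab}$ over $\bar\Omega$ then all equal $1$. For a type as in the theorem, $\mu=(m_c/(n-2))_{c\in\Omega}$ has $\mu_{10}=(m_{10}-1)/(n-2)$ and $\mu_{01}=(m_{01}-1)/(n-2)$. It therefore lies in a fixed compact subset of $\mathcal U$. In particular we may assume that $\mathcal U\neq\emptyset$. Then $\Omega$ contains a pair with $a\geq2$, a pair with $b\geq2$, and a pair with $a+b\geq3$.

\begin{lem}\label{bound}
For each $\mu\in\mathcal U$ there is a constant $C_\mu$ such that $A(h;w)\leq C_\mu h\,w^{-\mu}$ for all $h$ and $w$. For fixed $w$ we have $A(h;w)=o(h)$ as $h\to\infty$.
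\end{lem}

\pf On the region in \eqref{defX} we have $w_{ab}p^aq^b\leq a!\,b!\,h$ for $(a,b)\in\bar\Omega$. Take distinct reals $\epsilon_1,\epsilon_2$ close to $0$. Multiply these inequalities with exponents $\mu_{ab}$, except that the two leaf pairs get exponents $\mu_{10}-\epsilon_1$ and $\mu_{01}-\epsilon_2$. The result is
\[
p^{1-\epsilon_1}q^{1-\epsilon_2}\leq y:=C\,w^{-\mu}h^{1-\epsilon_1-\epsilon_2}.
\]
The same holds with $\epsilon_1$ and $\epsilon_2$ exchanged. These two inequalities cut out a region of finite area, which by homogeneity is proportional to $y^{2/(2-\epsilon_1-\epsilon_2)}$. Take $\epsilon_1+\epsilon_2=0$ for the first claim and $\epsilon_1+\epsilon_2>0$ for the second.\qed

Since $X'(0)=1$ and $A(h)=o(h)$, the function $X(\,\cdot\,;w)$ has a least positive critical point $h_0=h_0(w)$. Put $\rho=\rho(w)=X(h_0;w)$. By Theorem \ref{area} and Pringsheim's theorem, $E$ has radius of convergence $\rho$ and is the inverse of $X|_{[0,h_0]}$. As $E$ is convex, $X$ is concave on $[0,h_0]$, and so $A(h_0)\geq\rho h_0/2$. Hence
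\begin{equation}\label{rhobound}
\rho(w)\leq2C_\mu w^{-\mu}\qquad(\mu\in\mathcal U).
\end{equation}

Differentiating $A=\int q\,dp$ gives $X(h)=\int dp/H_q$, taken along the arc $H=h$ in the quadrant. Thus, for every $h>0$ and $x=X(h)$, this arc is traced by a solution of
\begin{equation}\label{ode}
\dot p=xH_q,\qquad \dot q=-xH_p,\qquad p(0)=q(1)=0\qquad(0\leq t\leq1).
\end{equation}
The functions $p/t$ and $q/(1-t)$ are positive and analytic in $(t,h,w)$. For $h\leq h_0$, equations \eqref{energy} and \eqref{pde} identify this solution with $(P,Q)(xt,x(1-t))$, which increases with $h$.

From now on $(p,q)$ is the solution for $h=h_0$, and $(\xi,\eta)$ is its derivative with respect to $h$ there. Then $\xi,\eta\geq0$ and $\xi(0)=\eta(1)=0$. Since $X'(h_0)=0$,
\begin{equation}\label{lin}
\xi H_p+\eta H_q=1,\qquad
\dot\xi=\rho(H_{pq}\xi+H_{qq}\eta),\qquad
-\dot\eta=\rho(H_{pp}\xi+H_{pq}\eta).
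\end{equation}
The first equation gives $\eta(0)>0$ and $\xi(1)>0$. As $H_{pp}$ and $H_{qq}$ are positive for $0<t<1$, the other two show that $\xi,\eta,\dot\xi,-\dot\eta$ are all positive there.

\begin{lem}\label{max}
For each $w$ there is a vector $\hat\mu\in\R^\Omega$ such that the function
\[
\Psi(s,\delta)=\log X(h_0e^s;we^\delta)+\hat\mu\cdot\delta
\]
on $\R\times\R^\Omega$ attains its maximum exactly on the line $\R(1,-\nu)$. This line is also the kernel of its Hessian at the origin.
\end{lem}

\pf For $c=(a,b)\in\bar\Omega$ put $M_c=w_cp^aq^b/(a!\,b!)$ and $D_c=\xi\,\partial_pM_c+\eta\,\partial_qM_c$. These functions $D_c$ are positive on $(0,1)$ and add up to $1$. Let $\hat\mu_c=\int_0^1D_c\,dt$. From \eqref{ode} and \eqref{lin},
\[
\frac d{dt}(\eta p)=-\rho\sum_c(a-1)D_c,\qquad
\frac d{dt}(\xi q)=\rho\sum_c(b-1)D_c.
\]
Write $X(h_0e^s;we^\delta)=\rho e^\gamma$, and write the corresponding solution of \eqref{ode} as $(pe^{\alpha(t)},qe^{\beta(t)})$. With $\delta_{10}=\delta_{01}=0$, put
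\[
u_c=\gamma+\delta_c+(a-1)\alpha+(b-1)\beta.
\]
Comparing the two systems \eqref{ode} gives
\[
p\dot\alpha=\rho\sum_c(e^{u_c}-1)\,\partial_qM_c,\qquad
q\dot\beta=-\rho\sum_c(e^{u_c}-1)\,\partial_pM_c.
\]
It follows that
\[
\frac d{dt}(\eta p\alpha-\xi q\beta)=\rho\sum_cD_c\,(e^{u_c}-1-u_c+\gamma+\delta_c).
\]
The function being differentiated vanishes at $t=0$ and $t=1$. Integrating,
\[
\Psi(s,\delta)-\Psi(0,0)=\gamma+\hat\mu\cdot\delta
=-\sum_c\int_0^1D_c\,(e^{u_c}-1-u_c)\,dt\leq0.
\]

Equality forces every $u_c$ to vanish. The leaf pairs then give $\alpha=\beta=\gamma$, and the inner pairs give $\delta=-\gamma\nu$. Finally $h_0e^s=\sum_cM_ce^{\delta_c+a\alpha+b\beta}$ gives $s=\gamma$. Conversely, $\Psi$ is constant on this line by \eqref{scale}.

The second derivative of $\Psi$ at the origin in a given direction is $-\sum_c\int D_c\,(u_c')^2\,dt$, where $'$ denotes the derivative in that direction. If it vanishes, the same calculation for first derivatives shows that the direction lies on the line.\qed

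Taking $\delta=0$ shows that $\rho=\max X$ and $X''(h_0)<0$. By the implicit function theorem, $h_0$ and $\rho$ are analytic in $w$. The lemma also shows that $\log\rho(we^\delta)+\hat\mu\cdot\delta$ is maximal at $\delta=0$. So the gradient of $\log\rho$ with respect to $\log w$ is $-\hat\mu$.

\begin{lem}\label{circle}
Let $w^*$ be a complex weight vector with $|w^*_c|=w_c$, and let $|x|=\rho$. Unless $w^*_cx^{\nu_c}>0$ for all $c\in\Omega$, the series $E$ extends analytically to a neighbourhood of $(x,w^*)$.
\end{lem}

\pf Let $(p^*,q^*)=(P,Q)(xt,x(1-t))$, formed with the weights $w^*$. These series converge absolutely. A star on a derivative of $H$ will mean that it has weights $w^*$ and is evaluated at $(p^*,q^*)$. By \eqref{pde},
\begin{equation}\label{fix}
p^*(t)=x\int_0^tH_q^*,\qquad q^*(t)=x\int_t^1H_p^*.
\end{equation}

For $0<t<1$, each tree contributes to $p^*(t)/x$ a positive multiple of the product of $w_c^*x^{\nu_c}$ over its inner vertices. The tree with one edge has the empty product. So if $|p^*(t)|=p(t)$, all these products are positive. Now every oriented tree has a compatible labelling. By attaching leaves, we can turn a leaf $(0,1)$ into any pair with $b\geq1$, and a leaf $(1,0)$ into any pair with $a\geq1$. The tree with one edge has an unmarked leaf $(0,1)$, and turning it into a pair with $b\geq2$ creates an unmarked leaf $(1,0)$. Thus every $w^*_cx^{\nu_c}$ is a quotient of two of the products, and we are in the excluded case. Hence $|p^*|<p$ on $(0,1)$, and likewise $|q^*|<q$.

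So $|H^*_{pp}|$, $|H^*_{pq}|$, $|H^*_{qq}|$ are at most $H_{pp}$, $H_{pq}$, $H_{qq}$. As $\deg H\geq3$, one of these inequalities is strict throughout $(0,1)$. Suppose that continuous functions $f,g$ solve the linearization of \eqref{fix}:
\[
f(t)=x\int_0^t(H^*_{pq}f+H^*_{qq}g),\qquad g(t)=x\int_t^1(H^*_{pp}f+H^*_{pq}g).
\]
Changing the order of integration and then using \eqref{lin}, we get
\begin{align*}
\int_0^1(\dot\xi|g|-\dot\eta|f|)
&\leq\rho\int_0^1\Bigl(\xi\bigl(|H^*_{pp}f|+|H^*_{pq}g|\bigr)+\eta\bigl(|H^*_{pq}f|+|H^*_{qq}g|\bigr)\Bigr)\\
&\leq\int_0^1(\dot\xi|g|-\dot\eta|f|).
\end{align*}
Equality in the second step forces $f=0$ or $g=0$. The other function then solves a homogeneous linear differential equation and vanishes at an endpoint, so it is zero too.

The linearized integral operator is compact on $C[0,1]^2$. By the Fredholm alternative, the analytic implicit function theorem applies to \eqref{fix}. It extends $(p^*,q^*)$, and hence $E$ by \eqref{energy}.\qed

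\noindent{\it Proof of Theorem \ref{asym}.} Let $\mu=(m_c/(n-2))_{c\in\Omega}$. By \eqref{scale}, the function $w^\mu\rho(w)$ is invariant under $w\mapsto s^\nu w$. Apply \eqref{rhobound} to the points $\mu\pm v_i$, where the $v_i$ are short vectors forming a basis of $\nu^\perp$. This shows that $w^\mu\rho(w)$ decays exponentially as $\log w\to\infty$ in $\nu^\perp$, locally uniformly in $\mu$. So it has a maximum point $w$, which we rescale to make $h_0(w)=1$. These points stay in a compact set as $\m$ varies. The gradient vanishes at $w$, so $\hat\mu=\mu$. Lemma \ref{max} with $s=0$ now shows that $w$ is the unique maximum point in the theorem and that $\Sigma$ is positive definite. By compactness, all estimates below are uniform.

By \eqref{scale}, $\log X(e^s;we^\delta)=s+\log X(1;we^{\delta+s\nu})$. Hence $X''(1)=-\rho\,\nu^{\sf T}\Sigma\nu$, and maximizing over $s$ gives
\begin{equation}\label{taylor}
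\log\rho(we^\delta)=\log\rho-\mu\cdot\delta-\tfrac12\Sigma_0(\delta)+O(|\delta|^3),
\end{equation}
where $\Sigma_0$ is the quadratic form $\min_s(\delta+s\nu)^{\sf T}\Sigma(\delta+s\nu)$. By analytic continuation, \eqref{taylor} also holds for small complex $\delta$.

Let $d=\gcd(\nu_c)$, which divides $n-2$. Fourier inversion gives
\[
N(\m)\,w^{\m}=(2\pi)^{-\kappa}\int_{(\R/2\pi\mathbb{Z})^\Omega}W_n(we^{i\varphi})\,e^{-i(n-2)\mu\cdot\varphi}\,d\varphi.
\]
The integrand is invariant under translation by the circle $\Gamma=\R\nu\bmod2\pi$, whose length is $2\pi|\nu|/d$. The excluded case of Lemma \ref{circle} occurs only for $\varphi\in\Gamma$. Outside any fixed neighbourhood of $\Gamma$, Cauchy's estimate therefore makes the integrand exponentially smaller than $(n-1)!\,\rho^{-n}$.

Now let $\varphi\in\nu^\perp$ be small, and put $\rho_\varphi=\rho(we^{i\varphi})$. Since $X''(1)\neq0$, near $\rho_\varphi$ the inverse $E$ of $X$ is a convergent series in $\sqrt{1-x/\rho_\varphi}$, analytic in $\varphi$. At $\varphi=0$ its linear coefficient is $-\sqrt{2/\nu^{\sf T}\Sigma\nu}$. Also $E(\zeta x)=\zeta E(x)$ whenever $\zeta^d=1$. By Lemma \ref{circle}, $E$ extends to a fixed disc of radius greater than $\rho$, slit outwards from the $d$ points $\zeta\rho_\varphi$.

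In such a domain, singularity analysis \cite[Chapter VI and \S IX.7]{FS} applies uniformly. The term $-\sqrt{1-x/\rho_\varphi}$ contributes $(2\sqrt\pi)^{-1}n^{-3/2}\rho_\varphi^{1-n}$ to $[x^{n-1}]E$, the total relative error is $O(1/n)$, and the $d$ singularities contribute equally. Thus
\[
\frac{W_n(we^{i\varphi})}{(n-1)!}=\frac{d\,n^{-3/2}\rho_\varphi^{1-n}}{\sqrt{2\pi\,\nu^{\sf T}\Sigma\nu}}\,\bigl(1+O(|\varphi|)+O(1/n)\bigr).
\]
Insert \eqref{taylor} with $\delta=i\varphi$. As $\Sigma_0$ is positive definite on $\nu^\perp$, Laplace's method yields
\[
N(\m)\,w^{\m}\sim\frac{(n-1)!}{(2\pi)^\kappa\,n\,\rho^{n-1}}
\left(|\nu|\sqrt{\frac{2\pi}{n\,\nu^{\sf T}\Sigma\nu}}\int_{\nu^\perp}e^{-n\Sigma_0(\varphi)/2}\,d\varphi\right).
\]
The expression in parentheses equals $\int_{\R^\Omega}e^{-n\varphi^{\sf T}\Sigma\varphi/2}\,d\varphi$, as one sees by integrating along $\nu$ first. This integral is $(2\pi/n)^{\kappa/2}(\det\Sigma)^{-1/2}$. Since $\rho=X(1;w)$, the theorem follows.\qed

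\section{Remarks}

Nothing in Section 2 requires a single root. Consider forests on $[n]$ rooted at a given nonempty proper subset $R$, and partitions of $[n]\setminus R$. Taking $D_0=R$ in Lemma \ref{forest} gives $|R|\,n^{r-1}$, so the identity in Theorem \ref{det} holds with $|R|/n$ in place of $1/n$.

The hardness in Theorem \ref{hard} comes from types with many different bidegrees. The identity $W_n=(n-2)!\,[h^{n-2}]\,Y^{1-n}$ of Section 3 computes $N(\m)$ from series truncated to $\prod_{a+b\geq2}(m_{ab}+1)$ terms. This takes polynomial time when the number of different bidegrees is bounded.

We leave two problems open.
\begin{enumerate}
\item The sum in Theorem \ref{main} alternates in sign, and our proof uses generating functions. Is there a direct inclusion--exclusion proof, with a combinatorial meaning for each term?
\item Theorem \ref{asym} assumes bounded degrees and a positive proportion of each bidegree that occurs. How far does its formula extend to unbounded degrees, or to types with few leaves of one kind?
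\end{enumerate}

\end{document}
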